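\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exam}{Example}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\mon}[1]{\langle #1\rangle^{+}}

\begin{document}

\title{On the order types of well-ordered braid monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Thurston type ordering of the braid group $B_n$, of finite or infinite type, has order type $\omega^{\omega^{n-2}}$ on the positive braid monoid $B_n^+$, and on every finitely generated monoid of quasipositive braids containing $B_n^+$. More generally, we find the order type for every left-invariant ordering of $B_n$ which well-orders $B_n^+$. The ordinals that occur are exactly $\omega$, $\omega^{\omega^{n-3}}$ and $\omega^{\omega^{n-2}}$, and the dual braid monoid always has the same order type as $B_n^+$. The proofs use actions on the line in place of normal forms.
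\end{abstract}
\maketitle

\section{Introduction}

Let $n\geq 3$, and let
\[
B_n=\left\langle \sigma_1,\ldots,\sigma_{n-1}\ \left|\
\begin{array}{ll}
\sigma_i\sigma_j=\sigma_j\sigma_i & |i-j|\geq 2\\
\sigma_i\sigma_j\sigma_i=\sigma_j\sigma_i\sigma_j & |i-j|=1
\end{array}\right.\right\rangle
\]
be the braid group. A conjugate of $\sigma_1$ is a \emph{half twist}, and a product of half twists is a \emph{quasipositive braid}. Two familiar monoids are generated by finitely many half twists: the \emph{positive braid monoid} $B_n^+$, generated by the $\sigma_i$, and the larger \emph{dual braid monoid} $B_n^{+*}$ of Birman, Ko and Lee \cite{bkl}.

By an \emph{ordering} of $B_n$ we mean a left-invariant total ordering. The first example, $<_D$, is due to Dehornoy \cite{d1}. Laver \cite{l} showed that it has \emph{Property $S$}, that is, $\alpha\sigma_i\beta>\alpha\beta$ for all $\alpha,\beta$ and $i$, and deduced that it well-orders $B_n^+$. Following Thurston, Short and Wiest \cite{sw} placed $<_D$ in an uncountable family of orderings with Property $S$, the \emph{Thurston type orderings}. Countably many of these are of finite type, and the others are of infinite type (see also \cite{ddrw,nw}).

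Each such ordering attaches an ordinal to $B_n^+$. For $<_D$, Burckel \cite{b} found this ordinal to be $\omega^{\omega^{n-2}}$, Dehornoy \cite{d2} recast the result in terms of the alternating normal form, and Fromentin \cite{f} obtained the same ordinal for $B_n^{+*}$. The most general results we know of are those of Ito, who proved that both $B_n^+$ \cite{i1} and $B_n^{+*}$ \cite{i2} have order type $\omega^{\omega^{n-2}}$ for every Thurston type ordering of finite type. Carlucci, Dehornoy and Weiermann \cite{cdw} asked whether $B_n^+$ has this order type for every Thurston type ordering. Our first theorem answers this question, for a larger class of monoids.

\begin{thm}\label{thm:thurston}
Let $<$ be any Thurston type ordering of $B_n$, and let $M$ be a finitely generated monoid of quasipositive braids containing $B_n^+$. Then $(M,<)$ is well-ordered of order type $\omega^{\omega^{n-2}}$.
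\end{thm}

For general $M$ this appears to be new even for the Dehornoy ordering.

We then treat all orderings. For $j\leq n$, regard $B_j$ as the subgroup of $B_n$ generated by $\sigma_1,\ldots,\sigma_{j-1}$. It is \emph{cofinal} if it has no upper bound in $(B_n,<)$. The \emph{cofinality index} $r(<)$ is the least $r$ such that $B_r$ is cofinal.

\begin{thm}\label{thm:type}
Let $<$ be any ordering of $B_n$ which well-orders $B_n^+$, and let $r=r(<)$. Then $(B_n^+,<)$ and $(B_n^{+*},<)$ are both well-ordered of order type $\omega^{\omega^{r-2}}$.
\end{thm}

By definition $2\leq r(<)\leq n$, but most of these values are impossible.

\begin{thm}\label{thm:index}
As $<$ ranges over the orderings of $B_n$ which well-order $B_n^+$, the values taken by $r(<)$ are exactly $2$, $n-1$ and $n$.
\end{thm}

Thus the possible order types of $B_n^+$ are exactly
\[ \omega,\qquad \omega^{\omega^{n-3}},\qquad \omega^{\omega^{n-2}}. \]
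We also show that the last one occurs if and only if $<$ agrees with $<_D$ on all pairs of braids which are at least a full twist apart in $<_D$ (Corollary \ref{cor:dehornoy}).

The earlier computations rest on normal forms which describe the ordering completely. We do not construct such normal forms, and our proofs are independent of them. The lower bound keeps the idea, found in \cite{b,d2,i1}, of alternating between two copies of $B_{n-1}^+$, and applies it to the accumulation points of an orbit in the line. The upper bounds adapt the method by which de Jongh and Parikh \cite{jp} measured Higman's subword order.

Section 2 translates Property $S$ into the language of actions on the line and recalls Thurston's action. In Section 3 we study the cofinality index, give examples, and prove Theorem \ref{thm:index}. Theorems \ref{thm:thurston} and \ref{thm:type} are proved in Section 4. Section 5 contains the comparison with the Dehornoy ordering.

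\section{Orderings and positive actions}

\subsection{Notation}

We write $\langle A\rangle$ for the subgroup and $\mon{A}$ for the submonoid generated by $A$. For $k\geq2$ we put
\[ \lambda_k=\omega^{\omega^{k-2}},\qquad\text{so that}\quad \lambda_2=\omega,\quad \lambda_{k+1}=\sup_{m<\omega}\lambda_k^m. \]

Let $\Delta_j$ be the Garside element of $B_j$, so that $\Delta_j\sigma_i\Delta_j^{-1}=\sigma_{j-i}$ for $i<j$. The full twist $T_j=\Delta_j^2=(\sigma_{j-1}\cdots\sigma_1)^j$ is central in $B_j$, and for each $\beta\in B_j$ the braid $T_j^N\beta$ is positive for large $N$. The braid $J_j=\sigma_{j-1}\cdots\sigma_2\sigma_1^2\sigma_2\cdots\sigma_{j-1}$ commutes with $B_{j-1}$, and
\begin{equation}\label{eq:J}
T_j=T_{j-1}J_j,\qquad J_{j+1}=\sigma_jJ_j\sigma_j.
\end{equation}

The monoid $B_n^{+*}$ is generated by the \emph{band generators}
\[ a_{i,j}=(\sigma_{j-1}\cdots\sigma_{i+1})\sigma_i(\sigma_{j-1}\cdots\sigma_{i+1})^{-1}\qquad(1\leq i<j\leq n). \]
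By \cite{bkl}, $B_n$ is presented on these generators by the relations
\begin{equation}\label{eq:band}
a_{j,k}a_{i,j}=a_{i,k}a_{j,k}=a_{i,j}a_{i,k}\qquad(i<j<k),
\end{equation}
together with the commutation of any two generators whose pairs of indices are disjoint and do not interlace. Conjugation by $\sigma_{n-1}\cdots\sigma_1$ rotates the indices modulo $n$. Hence any $j-1$ consecutive $\sigma_i$ generate a conjugate of $B_j$, and the band generators avoiding a given index generate a conjugate of $B_{n-1}$.

\subsection{Property $S$ and positive actions}

All actions on $\R$, or on an open interval, are by increasing homeomorphisms. A \emph{fixed point} of a set of braids is a point fixed by each of its elements.

\begin{defn}
An action of $B_n$ on $\R$ is \emph{positive} if $\sigma_ix\geq x$ for all $i$ and $x$. Given such an action, we write $\alpha\preceq\beta$ if $\alpha x\leq\beta x$ for all $x$.
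\end{defn}

The relation $\preceq$ is invariant under multiplication on both sides, and $1\preceq s$ for every half twist $s$. Hence, if $V$ and $W$ are words in half twists and $V$ is a subsequence of $W$, then $V\preceq W$. In particular $\sigma_1\preceq T_n$, and by conjugation $s\preceq T_n$ for every half twist $s$.

Higman's lemma \cite{h} states that in any infinite sequence of words over a finite alphabet, some word is a subsequence of a later one. So for a finite set $S$ of half twists and any $x$, the set $\mon{S}x$ is a well-ordered subset of $\R$.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item In a positive action, a product of half twists fixes a point if and only if each factor does. In particular $\Fix(T_j)=\Fix(B_j)$.
\item Let $f,c$ be commuting increasing homeomorphisms of $\R$, with $cx>x$ for all $x$. If $f$ has a fixed point, then it has one in every interval $[x,cx]$. If $fx>x$ for all $x$, then there is $N$ with $f^Nx\geq cx$ for all $x$.
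\end{enumerate}
\end{lem}

\begin{proof}
(1) If $s$ is a factor of $w$, then $x\leq sx\leq wx$.

(2) Every orbit of $c$ meets $[x,cx]$, which gives the first statement. For the second, choose $N$ with $f^N(0)\geq c^2(0)$. If $c^k(0)\leq x\leq c^{k+1}(0)$, then $f^Nx\geq c^{k+2}(0)\geq cx$.
\end{proof}

We often use the following consequence. If $B_j$ has no fixed point, then the fixed set of any subgroup of $B_j$, being $T_j$-invariant, is either empty or unbounded in both directions.

\begin{defn}
A \emph{realization} of an ordering $<$ is a positive action in which $B_n$ has no fixed point, together with a point $x_0$ such that $\alpha<\beta$ if and only if $\alpha x_0<\beta x_0$.
\end{defn}

In a realization, $\preceq$ is a partial order and $<$ is a linear extension of it. The next proposition combines Laver's argument \cite{l} with the usual dynamical realization of an ordered group.

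\begin{prop}\label{prop:S}
For an ordering $<$ of $B_n$ the following are equivalent.
\begin{enumerate}
\item $B_n^+$ is well-ordered.
\item $<$ has Property $S$.
\item $<$ has a realization.
\item Every finitely generated monoid of quasipositive braids is well-ordered.
\end{enumerate}
\end{prop}

\begin{proof}
If (2) fails, then $\sigma_i\beta<\beta$ for some $i$ and $\beta$. For large $N$, the braids $T_n^N\sigma_i^k\beta$ $(k\geq0)$ form a decreasing sequence in $B_n^+$. So (1) implies (2).

Assume (2). The lexicographically ordered set $B_n\times\mathbb{Q}$ is countable, dense and without endpoints, so its Dedekind completion is $\R$. Left multiplication on the first factor extends to an action on $\R$, which is positive because $\sigma_ix>x$ on a dense set. The orbit of $x_0=(1,0)$ is unbounded in both directions and is ordered like $B_n$. This gives (3).

Higman's lemma shows that (3) implies (4), and (4) contains (1).
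\end{proof}

\subsection{Thurston type orderings}

We recall the construction of \cite{sw}. View $B_n$ as the mapping class group of the $n$-punctured disc $D_n$, and give $D_n$ a hyperbolic metric with cusps and geodesic boundary. The universal cover is a convex subset of $\mathbb{H}^2$ and compactifies to a closed disc. Fix a base point $*\in\partial D_n$ and a lift $\widetilde{*}$. Removing from the boundary circle the closure of the geodesic through $\widetilde{*}$ which covers $\partial D_n$ leaves an open interval $L\cong\R$. A braid acts on $L$ through its lift fixing $\widetilde{*}$. If $x\in L$ has trivial stabilizer, then $\alpha x<\beta x$ defines an ordering of $B_n$. These are the \emph{Thurston type orderings}. The division into finite and infinite type plays no role below.

For $x\in L$, let $\gamma_x$ be the projection to $D_n$ of the geodesic from $\widetilde{*}$ to $x$. A \emph{subdisc} is a punctured disc $P\subset D_n$ bounded by a simple closed geodesic; we allow $P=D_n$. If $P$ has $j$ punctures, the braids supported in $P$ form a copy $B_P$ of $B_j$, whose full twist $T_P$ is the Dehn twist along $\partial P$. Let $U_P$ be the set of $x\in L$ such that $\gamma_x$ meets the interior of $P$. The following facts are standard. We include the proof because we use it again in Example \ref{exam:orbifold}.

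\begin{lem}\label{lem:twist}
The set $U_P$ is open, and it equals $L$ only when $P=D_n$. The group $B_P$ fixes $L\setminus U_P$ pointwise, and its actions on the components of $U_P$ are conjugate to each other by increasing homeomorphisms. Moreover $T_Px>x$ for all $x\in U_P$.
\end{lem}

\begin{proof}
If $P=D_n$, then $U_P=L$. Here $T_P$ acts as a nontrivial deck transformation whose axis is the removed geodesic, so it has no fixed point in $L$.

Otherwise let $\widetilde Q$ be the component of the preimage of $\overline{D_n\setminus P}$ containing $\widetilde{*}$. Each lift $\ell\subset\partial\widetilde Q$ of $\partial P$ cuts off a bounded open interval $I_\ell\subset L$, and $U_P$ is the disjoint union of these intervals. The lift of an element of $B_P$ is the identity on $\widetilde Q$. Hence it fixes $L\setminus U_P$, and it commutes with the deck transformations preserving $\widetilde Q$. These deck transformations permute the intervals $I_\ell$ transitively and preserve their orientations.

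Represent $T_P$ by a twist in a collar of $\partial P$ inside $P$, and let $\widetilde P$ be the component of the preimage of $P$ adjacent to $\ell$. On $\widetilde P$, away from the collars, the lift of $T_P$ agrees with a deck transformation $w\neq1$ with axis $\ell$. So $T_P=w$ on the limit set of $\widetilde P$. This set is $w$-invariant and contains a point $y\in I_\ell$. The points $w^ky$ $(k\in\Z)$ divide $I_\ell$ into intervals, each of which $T_P$ maps onto the next. Thus $T_P$ has no fixed point in $I_\ell$.

In all cases the direction of motion depends only on the handedness of the twist, and $L$ is oriented so that this direction is the positive one.
\end{proof}

A half twist $s$ generates $B_{P_s}$ for a subdisc $P_s$ with two punctures, and $s^2=T_{P_s}$. By Lemma \ref{lem:twist}, the action on $L$ is positive and
\begin{equation}\label{eq:fix}
\Fix(s)=L\setminus U_{P_s}.
\end{equation}
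Since $T_n$ has no fixed point, this action is a realization of every Thurston type ordering.

\section{The cofinality index}

\subsection{Restrictions on the index}

The index can be read off from fixed points.

\begin{lem}\label{lem:cofinal}
Let $<$ be an ordering. Suppose $B_n$ acts positively with no fixed point, and that $\alpha x_0<\beta x_0$ implies $\alpha<\beta$. Then $r(<)$ is the least $r$ such that $B_r$ has no fixed point.
\end{lem}

\begin{proof}
If $B_j$ is bounded above, then $\sup B_jx_0$ is finite and is fixed by $B_j$. Conversely, if $B_j$ has a fixed point, it has a fixed point $y\geq x_0$. Choose $N$ with $y<T_n^Nx_0$. Then $\beta<T_n^N$ for all $\beta\in B_j$.
\end{proof}

The next proposition excludes the values $3,\ldots,n-2$. Recording how fixed sets alternate is a familiar device in the study of rotation numbers (see \cite{cw}), and Step 2 of the proof is a form of the Milnor--Wood inequality.

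\begin{prop}\label{prop:gap}
Let $r\geq3$. If $B_{r+2}$ acts positively on $\R$ and $B_{r-1}$ has a fixed point, then $B_r$ has a fixed point.
\end{prop}

\begin{proof}
Suppose that $B_r$ has no fixed point. Note that every half twist has one, since $\sigma_1\in B_{r-1}$.

\emph{Step 1: a homomorphism on the centralizer of $B_r$.} The sets
\[ F=\Fix\langle\sigma_1,\ldots,\sigma_{r-2}\rangle,\qquad F'=\Fix\langle\sigma_2,\ldots,\sigma_{r-1}\rangle \]
are closed, disjoint, unbounded in both directions, and exchanged by $\Delta_r$. Consider the components of $\R\setminus(F\cup F')$ with one endpoint in $F$ and the other in $F'$. There is such a component between any point of $F$ and any point of $F'$, and only finitely many of them meet a given compact set. So their left endpoints form a sequence
\[ \cdots<e_{-1}<e_0<e_1<\cdots \]
which is unbounded in both directions, and which we index so that $e_k\in F$ for even $k$ and $e_k\in F'$ for odd $k$.

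The centralizer $Z$ of $B_r$ in $B_{r+2}$ preserves $F$ and $F'$. Hence there is a homomorphism $\nu:Z\to\Z$ with $ge_k=e_{k+2\nu(g)}$ for all $k$. If $\nu(g)>0$, then $gx>x$ for all $x$. It follows that $\nu(g)=0$ whenever $g$ has a fixed point.

The elements $T_r,J_{r+1},J_{r+2},\sigma_{r+1}$ lie in $Z$, and $\nu(\sigma_{r+1})=0$. By \eqref{eq:J} we may put
\[ a=\nu(T_r),\qquad b=\nu(J_{r+1})=\nu(J_{r+2}), \]
and then $\nu(T_{r+1})=a+b$. Since $T_{r-1}$ fixes $e_0$, we have $e_0<T_re_0=J_re_0\leq J_{r+1}e_0$, so $0<a\leq b$. The element
\[ c=T_{r+1}J_{r+2}^{-1} \]
commutes with all of $B_{r+1}$ and has $\nu(c)=a$. In particular $cx>x$ for all $x$.

\emph{Step 2: an inequality.} Let $f,g\in B_{r+1}$ each have a fixed point, and let $h$ be conjugate to $fg$ in $B_{r+1}$. We claim that
\begin{equation}\label{eq:MW}
\nu(h^k)\leq ka\qquad\text{whenever $k\geq1$ and $h^k\in Z$.}
\end{equation}
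Indeed, let $fp=p$. By Lemma \ref{lem:basic}, $g$ has a fixed point in $[p,cp]$, so $fgp\leq fcp=cp$. Conjugating, we find $q$ with $c^{-1}hq\leq q$. Then $c^{-k}h^kq\leq q$, so $\nu(c^{-k}h^k)\leq0$.

\emph{Step 3: either $b=a$, or else $r=3$ and $b=2a$.} Let $r\geq4$. By \eqref{eq:J}, $J_{r+1}$ is conjugate in $B_{r+1}$ to $J_{r-1}\cdot(\sigma_{r-1}\sigma_r^2\sigma_{r-1})$. The first factor lies in $B_{r-1}$, and the second lies in a conjugate of $B_3\subset B_{r-1}$. Both have fixed points, so \eqref{eq:MW} gives $b\leq a$.

Let $r=3$. Put $\delta=\sigma_3\sigma_2\sigma_1$ and $\theta=\sigma_3\delta$. From $\delta\sigma_{i+1}=\sigma_i\delta$ $(i=1,2)$ we get
\[ \theta^3=\delta^4=T_4,\qquad \theta^{-1}\sigma_1\theta=\sigma_2. \]
The braid $\theta$ is conjugate to $(\sigma_1\sigma_3^2)\cdot\sigma_2$. The limit of $\sigma_3^Ne_0$ as $N\to\infty$ is finite, because $\Fix(\sigma_3)$ is unbounded above, and it is fixed by both $\sigma_1$ and $\sigma_3$. So \eqref{eq:MW} gives $a+b=\nu(\theta^3)\leq3a$. Next, $\Delta_3$ shifts the sequence $(e_k)$ and its square is $T_3$, so $\Delta_3e_0=e_a$. As $\sigma_1$ fixes $e_0,e_2$ and $\sigma_2$ fixes $e_1$,
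\[ e_a=\sigma_1\sigma_2\sigma_1e_0=\sigma_1\sigma_2e_0<\sigma_1e_1<e_2. \]
Thus $a=1$ and $b\in\{1,2\}$.

\emph{Step 4: the contradiction.} Suppose that $a+b=ka$ and that $h\in B_{r+1}$ satisfies $h^k=T_{r+1}$. Then $(c^{-1}h)^k=c^{-k}T_{r+1}$ lies in the kernel of $\nu$ and so fixes $e_0$. Hence $c^{-1}h$ fixes $e_0$. Since $c$ commutes with $B_{r+1}$, the stabilizer of $e_0$ in $B_{r+1}$ is normalized by $h$. This stabilizer contains $\sigma_1,\ldots,\sigma_{r-2}$.

If $b=a$, take $h=\Delta_{r+1}$. Then $\sigma_3,\ldots,\sigma_r$ fix $e_0$. So does $\sigma_{r+1}$, as $\nu(\sigma_{r+1})=0$. These elements generate a conjugate of $B_r$, a contradiction. If $r=3$ and $b=2a$, take $h=\theta$. Then $\sigma_1$ and $\sigma_2$ fix $e_0$, which is again a contradiction.
\end{proof}

\subsection{Examples}

Any positive action of $B_n$ with no fixed point yields an ordering. Choose a point $x_0$, and declare $\alpha<\beta$ if $\alpha x_0<\beta x_0$, or if $\alpha x_0=\beta x_0$ and $\alpha<_D\beta$. This ordering has Property $S$ because $<_D$ does, and Lemma \ref{lem:cofinal} gives its index.

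\begin{exam}[Index $2$]\label{exam:two}
Let every $\sigma_i$ act by $x\mapsto x+1$. The resulting ordering compares exponent sums first, and its index is $2$.
\end{exam}

\begin{exam}[Index $n$]\label{exam:thurston}
We have $B_{n-1}=B_P$ for a subdisc $P\neq D_n$. By Lemma \ref{lem:twist}, $B_{n-1}$ has a fixed point in $L$. So every Thurston type ordering has index $n$.
\end{exam}

\begin{exam}[Index $n-1$]\label{exam:orbifold}
Let $n\geq4$. We apply Nielsen's construction to an orbifold. Cap off $D_n$ with a disc and replace each puncture by a cone point of order $3$. The result is a hyperbolic orbifold $O=\mathbb{H}^2/\Gamma$, where
\[ \Gamma=\langle g_1,\ldots,g_n\mid g_1^3=\cdots=g_n^3=g_1g_2\cdots g_n=1\rangle. \]
A braid $\beta$ extends by the identity to $O$. Its lift fixing $\widetilde{*}$ induces an orientation-preserving homeomorphism $\widehat\beta$ of the circle $\partial\mathbb{H}^2$, which depends only on the automorphism of $\Gamma$ induced by $\beta$. This defines an action of $B_n$ on the circle.

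The braid $\sigma_1$ is supported in a disc $P$ with two cone points. Each side of $\partial P$ has at least two cone points, and so has negative orbifold Euler characteristic. We may therefore choose the metric so that $\partial P$ is a geodesic. The proof of Lemma \ref{lem:twist} then shows that $\widehat\sigma_1$ has fixed points, and that $\widehat\sigma_1^{\,2}$, hence also $\widehat\sigma_1$, moves all the intervals $I_\ell$ complementary to the fixed set in the same direction. Orient the circle by this direction.

Let $\widetilde\sigma_i$ be the unique lift of $\widehat\sigma_i$ to $\R$ which has a fixed point. By uniqueness, if $\beta\sigma_i\beta^{-1}=\sigma_j$, then every lift of $\widehat\beta$ conjugates $\widetilde\sigma_i$ to $\widetilde\sigma_j$. The braid relations can be written as $\sigma_i\sigma_j\sigma_i^{-1}=\sigma_j$ and $(\sigma_i\sigma_j)\sigma_i(\sigma_i\sigma_j)^{-1}=\sigma_j$, so the $\widetilde\sigma_i$ satisfy them. We obtain a positive action of $B_n$ on $\R$ in which $B_2$ has a fixed point.

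The automorphism of $\Gamma$ induced by $T_{n-1}$ fixes $g_n$ and conjugates $g_1,\ldots,g_{n-1}$ by $(g_1\cdots g_{n-1})^{\pm1}=g_n^{\mp1}$. So it is inner, and $\widehat T_{n-1}=g_n^{\mp1}$ is elliptic of order $3$. Therefore $B_{n-1}$ has no fixed point on the circle or on $\R$. The index $r$ of the resulting ordering satisfies $3\leq r\leq n-1$, and Proposition \ref{prop:gap} forces $r=n-1$.
\end{exam}

\begin{proof}[Proof of Theorem \ref{thm:index}]
An ordering which well-orders $B_n^+$ has a realization by Proposition \ref{prop:S}. If its index $r$ satisfied $3\leq r\leq n-2$, then by Lemma \ref{lem:cofinal} the action of $B_{r+2}$ would contradict Proposition \ref{prop:gap}. The orderings of the three examples have Property $S$, so they well-order $B_n^+$, and they provide the indices $2$, $n$ and $n-1$. (For $n=3$ we have $n-1=2$.)
\end{proof}

\section{Computation of the order types}

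\subsection{The lower bound}

\begin{prop}\label{prop:lower}
Let $k\geq2$, and let $B_k$ act positively on an open interval. Suppose that $B_{k-1}$ has a fixed point and $B_k$ has none. Then for every point $x$, the set $B_k^+x$ has order type at least $\lambda_k$.
\end{prop}

\begin{proof}
We use induction on $k$. For $k=2$ the points $\sigma_1^mx$ increase strictly, so let $k\geq3$. Put
\[ H_0=\langle\sigma_1,\ldots,\sigma_{k-2}\rangle,\qquad H_1=\langle\sigma_2,\ldots,\sigma_{k-1}\rangle, \]
let $H_i^+$ be the corresponding monoids, and let $F_i=\Fix(H_i)$. The closed sets $F_0$ and $F_1$ are disjoint and unbounded in both directions.

Let $y\in F_{1-i}$, and let $I$ be the component of the complement of $F_i$ containing $y$. Its right endpoint $p$ lies in $F_i$. We claim that
\begin{equation}\label{eq:claim}
H_i^+y\cap(u,p)\ \text{ has order type at least $\lambda_{k-1}$ for every $u<p$.}
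\end{equation}
The group $H_i\cong B_{k-1}$ acts positively on $I$ with no fixed point. Its subgroup $\langle\sigma_2,\ldots,\sigma_{k-2}\rangle$, which corresponds to a conjugate of $B_{k-2}$, fixes $y$. So the inductive hypothesis applies to this action. If $T\in H_i^+$ is the full twist of $H_i$, then $T^Ny>u$ for large $N$ by Lemma \ref{lem:basic}(1). The set $H_i^+T^Ny$ is then contained in $H_i^+y\cap(u,p)$ and has order type at least $\lambda_{k-1}$. This proves \eqref{eq:claim}.

Now let $X=B_k^+x$. For $m\geq0$, let $Y_m$ be the set of points $y$ such that $X\cap(u,y]$ has order type at least $\lambda_{k-1}^m$ for every $u<y$. For $\beta\in B_k^+$ we have $\beta X\subset X$, and hence $\beta Y_m\subset Y_m$. We show by induction on $m$ that $Y_m$ meets $F_0\cup F_1$.

The nondecreasing sequence $T_{k-1}^Nx$ lies in $X$ and converges to a point of $F_0$, which belongs to $Y_0$. Suppose that $y\in Y_m\cap F_{1-i}$, let $p\in F_i$ be as above, and let $u<p$. By \eqref{eq:claim}, the set $Y_m\cap(u,p)$ contains a strictly increasing family $(y_\xi)_{\xi<\lambda_{k-1}}$. The intervals $(y_\xi,y_{\xi+1}]$ are disjoint, and each meets $X$ in a set of order type at least $\lambda_{k-1}^m$. So $X\cap(u,p]$ has order type at least $\lambda_{k-1}^m\cdot\lambda_{k-1}$. Thus $p\in Y_{m+1}\cap F_i$.

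Since no $Y_m$ is empty, $X$ has order type at least $\sup_m\lambda_{k-1}^m=\lambda_k$.
\end{proof}

\subsection{The upper bounds}

A partially ordered set is a \emph{well partial order} if in every infinite sequence some term is less than or equal to a later one. We use the following results of de Jongh and Parikh \cite{jp}. The linear extensions of a well partial order $X$ are well-orders, and among their order types there is a largest one, $o(X)$. Moreover
\[ o(X\sqcup Y)=o(X)\oplus o(Y),\qquad o(X\times Y)=o(X)\otimes o(Y), \]
where $\oplus$ and $\otimes$ are the natural (Hessenberg) sum and product. We also use two elementary facts: $o$ does not increase on passing to a subset or to an image under an order-preserving map, and the ordinals below $\lambda_k$ are closed under $\oplus$ and $\otimes$.

Throughout this subsection we fix a realization of an ordering. For a finite set $S$ of half twists, $(\mon{S},\preceq)$ is a well partial order by Higman's lemma, and $o$ always refers to $\preceq$. The order type of $(\mon{S},<)$ is at most $o(\mon{S})$. Multiplication preserves $\preceq$, so for $X,Y\subset\mon{S}$,
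\begin{equation}\label{eq:closure}
o(X),\,o(Y)<\lambda_k\quad\Longrightarrow\quad o(X\cup Y),\,o(XY)<\lambda_k.
\end{equation}
We say that $A\subset S$ \emph{dominates} $S$ if for each $s\in S$ there is $w\in\mon{A}$ with $s\preceq w$.

\begin{lem}\label{lem:cut}
Let $S$ be a finite set of half twists and $k\geq2$. Suppose that every $A\subset S$ either dominates $S$ or satisfies $o(\mon{A})<\lambda_k$. Then $o(\mon{S})\leq\lambda_k$.
\end{lem}

\begin{proof}
Call $A$ \emph{small} if $o(\mon{A})<\lambda_k$. The empty set is small. Fix $\beta\in\mon{S}$. For each $A\subset S$ which is not small, choose a word $W_A$ over $A$ with $\beta\preceq W_A$, and let $N\geq1$ bound the lengths of these words.

Reading from left to right, we can cut any word $W$ over $S$ as
\[ W=V_1s_1V_2s_2\cdots V_ms_mV_{m+1}\qquad(s_i\in S), \]
where the set of letters of each $V_i$ is small and the set of letters of each $V_is_i$ is not. If $m\geq2^{|S|}N$, then at least $N$ of the words $V_is_i$ have the same set of letters $A$. In that case $W_A$ is a subsequence of $W$, so $\beta\preceq W$.

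Therefore $X_\beta=\{\alpha\in\mon{S}\mid\beta\not\preceq\alpha\}$ is contained in a finite union of sets
\[ \mon{A_1}s_1\mon{A_2}\cdots s_m\mon{A_{m+1}} \]
with all $A_i$ small. By \eqref{eq:closure}, $o(X_\beta)<\lambda_k$. In any linear extension of $\preceq$, the predecessors of $\beta$ lie in $X_\beta$. So every proper initial segment of the extension has order type less than $\lambda_k$.
\end{proof}

We first apply this to Thurston's action.

\begin{prop}\label{prop:upperT}
Suppose that the realization is the action on $L$. Let $P$ be a subdisc with $k$ punctures, and let $S$ be a finite set of half twists with $P_s\subset P$ for all $s\in S$. Then $o(\mon{S})\leq\lambda_k$.
\end{prop}

\begin{proof}
We use induction on $k$. If $k=2$, then $S$ has at most one element and the claim is clear. Let $k\geq3$ and $A\subset S$. We check the hypothesis of Lemma \ref{lem:cut}.

Suppose that $A$ has no fixed point in $U_P$, and let $w$ be the product of its elements in some order. Then $wx>x$ on $U_P$, and $w$ commutes with $T_P$. By Lemma \ref{lem:basic}(2), there is $N$ with $w^Nx\geq T_Px$ on one component of $U_P$. By Lemma \ref{lem:twist}, the same inequality holds on all of $L$. Each $s\in S$ is a half twist of $B_P\cong B_k$, so $s\preceq T_P\preceq w^N$. Thus $A$ dominates $S$.

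Now suppose that $A$ fixes some $x\in U_P$. By \eqref{eq:fix}, the geodesic $\gamma_x$ enters $P$ but misses the interior of $P_s$ for each $s\in A$. Since distinct geodesics meet transversely, it misses $P_s$ itself. Let $K$ be a component of $\bigcup_{s\in A}P_s$. It is a connected subsurface in the interior of $P$, so the component $R$ of $P\setminus K$ containing $\partial P$ is an annulus, possibly with punctures.

We claim that $R$ has a puncture. If not, each lift of $R$ is a strip within bounded distance of the lift $\ell$ of $\partial P$ which bounds it. A lift of $\gamma_x$ enters such a strip from $\ell$. It cannot meet $\ell$ again, it cannot end inside the strip, and its distance from $\ell$ cannot stay bounded forever. So it reaches the other side of the strip, and $\gamma_x$ meets $K$. This is a contradiction.

Hence the disc $P\setminus R$ is isotopic to a subdisc $P'$ with fewer than $k$ punctures. Put $A_K=\{s\in A\mid P_s\subset K\}$. For $s\in A_K$ the disc $P_s$ can be isotoped into $P'$, and since both have geodesic boundary, $P_s\subset P'$. By induction $o(\mon{A_K})\leq\lambda_{k-1}$. Half twists belonging to different components commute, so $\mon{A}$ is the product of the monoids $\mon{A_K}$. By \eqref{eq:closure}, $o(\mon{A})<\lambda_k$.
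\end{proof}

We return to an arbitrary realization and turn to band generators. Regard a set $A$ of band generators as a graph on the vertices $1,\ldots,n$, with an edge $ij$ for each $a_{i,j}\in A$. The \emph{rank} of $A$ is $n$ minus the number of components of this graph.

\begin{lem}\label{lem:rank}
Let $k\geq2$. If a set $S$ of band generators has rank at most $k-1$, then $o(\mon{S})\leq\lambda_k$.
\end{lem}

\begin{proof}
We use induction on $k$, together with Lemma \ref{lem:cut}. If $A\subset S$ has smaller rank than $S$, then either $A$ is empty or $o(\mon{A})\leq\lambda_{k-1}$ by induction. In both cases $o(\mon{A})<\lambda_k$.

Otherwise $A$ and $S$ have the same components. Let $\overline A$ be the set of band generators $s$ with $s\preceq w$ for some $w\in\mon{A}$. By \eqref{eq:band}, the product of any two edges of a triangle, taken in a suitable order, equals a word containing the third edge. So if $\overline A$ contains two edges of a triangle, it contains the third. Hence $\overline A$ contains the complete graph on each component of $A$, and $A$ dominates $S$.
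\end{proof}

\begin{lem}\label{lem:cross}
Let $i<j<k<l$. If $a_{i,k}$ and $a_{j,l}$ fix a point $x$, then so does $a_{i,j}$.
\end{lem}

\begin{proof}
Replacing the indices $1,2,3,4$ of the band generators by $i,j,k,l$ defines a homomorphism $B_4\to B_n$. So it suffices to show that, in a positive action of $B_4$, a point $x$ fixed by $a_{1,3}$ and $a_{2,4}$ is fixed by $B_4$.

Put $\delta=\sigma_3\sigma_2\sigma_1$ and $u=\sigma_1\sigma_3$. Then $\delta=ua_{1,3}=a_{2,4}u$. Conjugation by $\delta^2$ exchanges $\sigma_1$ and $\sigma_3$, so $\delta^2$ commutes with $u$. It follows that $u^{-2}\delta^2=a_{1,3}a_{2,4}$ fixes $x$, and that
\[ T_4^Nx=\delta^{4N}x=u^{4N}x\qquad(N\geq0). \]
Choose $\beta_1,\beta_3\in B_4$ with $\sigma_t=\beta_ta_{1,3}\beta_t^{-1}$, so that $\sigma_t$ fixes $\beta_tx$ for $t=1,3$. Multiplying them by powers of $T_4$, we may assume that $1\preceq\beta_1\preceq\beta_3\preceq T_4^m$ for some $m\geq0$. Then
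\[ T_4^Nx=\sigma_3^{4N}\sigma_1^{4N}x\leq\sigma_3^{4N}\beta_1x\leq\beta_3x\leq T_4^mx. \]
Taking $N=m+1$ gives $T_4x=x$, and Lemma \ref{lem:basic}(1) finishes the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:thurston} and \ref{thm:type}}

\begin{proof}[Proof of Theorem \ref{thm:thurston}]
We use the action on $L$ as a realization. By Example \ref{exam:thurston} and Proposition \ref{prop:lower}, the subset $B_n^+$ of $M$ has order type at least $\lambda_n$. On the other hand, $M\subset\mon{S}$ for some finite set $S$ of half twists. By Proposition \ref{prop:upperT} with $P=D_n$, the monoid $M$ is well-ordered of order type at most $\lambda_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:type}]
By Proposition \ref{prop:S}, $<$ has a realization and well-orders $B_n^{+*}$. By Lemma \ref{lem:cofinal}, Proposition \ref{prop:lower} applies to the action of $B_r$. So $B_r^+$ has order type at least $\lambda_r$. Since $B_r^+\subset B_n^+\subset B_n^{+*}$, it remains to prove that $o(B_n^{+*})\leq\lambda_r$.

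For $r=n$ this follows from Lemma \ref{lem:rank}. By Theorem \ref{thm:index}, the other cases are $r=2$ and $r=n-1\geq3$. For these we apply Lemma \ref{lem:cut} to the set $S$ of all band generators.

Let $A\subset S$. If $A$ has no fixed point, then by Lemma \ref{lem:basic} the product $w$ of its elements satisfies $T_n\preceq w^N$ for some $N$, so $A$ dominates $S$. Assume from now on that $A$ fixes a point $x$. We must show that $o(\mon{A})<\lambda_r$.

If $r=2$, then no half twist has a fixed point, so $A$ is empty.

Let $r=n-1\geq3$. By \eqref{eq:band}, the point $x$ is fixed by every band generator whose two indices lie in the same component of $A$. No conjugate of $B_{n-1}$ has a fixed point, so each component has at most $n-2$ vertices. If there are at least three components, then $A$ has rank at most $n-3$, and Lemma \ref{lem:rank} gives $o(\mon{A})\leq\lambda_{n-2}<\lambda_r$.

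Suppose there are exactly two components, with edge sets $A_1$ and $A_2$. If an edge of $A_1$ interlaced with an edge of $A_2$, then by Lemma \ref{lem:cross} a band generator joining the two components would fix $x$. By \eqref{eq:band}, all of $B_n$ would then fix $x$, which is impossible. Hence $A_1$ commutes with $A_2$, and $\mon{A}=\mon{A_1}\mon{A_2}$. Both $A_1$ and $A_2$ have rank at most $n-3$. By Lemma \ref{lem:rank} and \eqref{eq:closure}, $o(\mon{A})<\lambda_{n-1}$.
\end{proof}

\section{Relationship with the Dehornoy ordering}

Recall from \cite{d1} that $\alpha<_D\beta$ if and only if $\alpha^{-1}\beta$ is represented by a nonempty word in which the generator of lowest index occurs with positive exponents only. Ba, Clay and Ghaswala \cite{bcg} characterized the actions of $B_n$ on $\R$ which have the same translation numbers as Thurston's action. The following is a rigidity statement of a similar kind, in which the invariant is the ordinal.

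\begin{cor}\label{cor:dehornoy}
Let $<$ be an ordering of $B_n$ which well-orders $B_n^+$. Then $(B_n^+,<)$ has order type $\omega^{\omega^{n-2}}$ if and only if, for all $\alpha,\beta\in B_n$,
\begin{equation}\label{eq:coarse}
\alpha T_n\leq_D\beta\quad\Longrightarrow\quad\alpha<\beta.
\end{equation}
\end{cor}

\begin{proof}
Take a realization of $<$, and let $H=\langle\sigma_2,\ldots,\sigma_{n-1}\rangle$, a conjugate of $B_{n-1}$. By Theorem \ref{thm:type} and Lemma \ref{lem:cofinal}, the order type is $\omega^{\omega^{n-2}}$ if and only if $H$ has a fixed point.

Suppose that $H$ fixes $y$. Applying a power of $T_n$, we may assume that $y\leq x_0<T_ny$. If $\alpha T_n\leq_D\beta$, then $T_n^{-1}\alpha^{-1}\beta$ is represented by a word without $\sigma_1^{-1}$, and each letter of this word maps $[y,\infty)$ into itself. Hence
\[ \alpha^{-1}\beta x_0\geq\alpha^{-1}\beta y\geq T_ny>x_0, \]
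so $\alpha<\beta$.

Conversely, assume \eqref{eq:coarse}. For $h\in H$ we have $1<_Dh^{-1}T_n$, that is, $hT_n<_DT_n^2$. So $h<T_n^2$ for all $h\in H$, and $\sup Hx_0$ is a fixed point of $H$.
\end{proof}

\begin{rem}
Finite generation is needed in Theorem \ref{thm:thurston}, already for $<_D$. The half twists $s_k=\sigma_2^{-k}\sigma_1\sigma_2^k$ satisfy $s_{k+1}^{-1}s_k=\sigma_2^{-k}\sigma_1\sigma_2^{k-1}>_D1$, so they form an infinite decreasing sequence.
\end{rem}

\begin{thebibliography}{99}

\bibitem{bcg} I. Ba, A. Clay and T. Ghaswala, \emph{Rigidity of braid group actions on $\R$ and of low-genus mapping class group actions on $S^1$}, arXiv:2312.10727.

\bibitem{bkl} J. Birman, K. H. Ko and S. J. Lee, \emph{A new approach to the word and conjugacy problems in the braid groups}, Adv. Math. \textbf{139} (1998), 322--353.

\bibitem{b} S. Burckel, \emph{The wellordering on positive braids}, J. Pure Appl. Algebra \textbf{120} (1997), 1--17.

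\bibitem{cw} D. Calegari and A. Walker, \emph{Ziggurats and rotation numbers}, J. Mod. Dyn. \textbf{5} (2011), 711--746.

\bibitem{cdw} L. Carlucci, P. Dehornoy and A. Weiermann, \emph{Unprovability results involving braids}, arXiv:0711.3785.

\bibitem{d1} P. Dehornoy, \emph{Braid groups and left distributive operations}, Trans. Amer. Math. Soc. \textbf{345} (1994), 115--150.

\bibitem{d2} P. Dehornoy, \emph{Alternating normal forms for braids and locally Garside monoids}, arXiv:math/0702592.

\bibitem{ddrw} P. Dehornoy, I. Dynnikov, D. Rolfsen and B. Wiest, \emph{Ordering Braids}, Math. Surveys Monogr. \textbf{148}, Amer. Math. Soc., 2008.

\bibitem{f} J. Fromentin, \emph{The well-ordering of dual braid monoids}, arXiv:0712.3836.

\bibitem{h} G. Higman, \emph{Ordering by divisibility in abstract algebras}, Proc. London Math. Soc. (3) \textbf{2} (1952), 326--336.

\bibitem{i1} T. Ito, \emph{On finite Thurston-type orderings of braid groups}, arXiv:0810.4074.

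\bibitem{i2} T. Ito, \emph{Finite Thurston type orderings on dual braid monoids}, arXiv:0902.0833.

\bibitem{jp} D. H. J. de Jongh and R. Parikh, \emph{Well-partial orderings and hierarchies}, Indag. Math. \textbf{39} (1977), 195--207.

\bibitem{l} R. Laver, \emph{Braid group actions on left distributive structures, and well orderings in the braid groups}, J. Pure Appl. Algebra \textbf{108} (1996), 81--98.

\bibitem{nw} A. Navas and B. Wiest, \emph{Nielsen--Thurston orderings and the space of braid orderings}, arXiv:0906.2605.

\bibitem{sw} H. Short and B. Wiest, \emph{Orderings of mapping class groups after Thurston}, Enseign. Math. \textbf{46} (2000), 279--312.

\end{thebibliography}

\end{document}
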